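# Belief propagation for multi-user detection converges for non-Gaussian symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montanari, Prabhakar and Tse proved that belief propagation (BP) for multi-user detection converges and computes the correct conditional means when the symbols are Gaussian. They conjectured the same, in the large system limit, for other symbols, in particular binary ones. We prove that for binary symbols exact, undamped BP converges at a dimension-free geometric rate, at every load and all but finitely many noise levels. The limit is asymptotically correct whenever the first stationary point of Tanaka's potential is its unique minimizer. For loads up to 4/3 both conclusions hold at every noise level. The theorem covers sub-Gaussian signatures with zero third moment, and every compactly supported prior satisfying two explicit scalar inequalities. We also prove convergence of Bayes approximate message passing at fixed system size, and state evolution uniformly in time.

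## 1. Introduction

### 1.1 Model and algorithms

There are $K$ users and $N$ chips, with $K/N\to\alpha\in(0,\infty)$. The receiver knows $A\in\mathbb R^{N\times K}$ and observes
$$y=Ax+\sigma w,\qquad \sigma>0 .$$
Here $A,x,w$ are independent and $w\sim\mathcal N(0,I_N)$. The symbols $x_i$ are i.i.d. with a law $\nu$ on $[-R,R]$ that is not a point mass. The entries $\sqrt N A_{ai}$ are i.i.d. from a fixed sub-Gaussian law with first three moments $0,1,0$. This includes the $\pm1$ signatures of [1] and Gaussian signatures.

**BP** is the sum-product algorithm on the complete bipartite graph. It starts from $\pi^0_{i\to a}=\pi_i^0=\nu$ and iterates
$$\phi^t_{a\to i}(z)=\log\int \exp\Big(-\frac{(y_a-A_{ai}z-\sum_{j\ne i}A_{aj}z_j)^2}{2\sigma^2}\Big)\prod_{j\ne i}\pi^t_{j\to a}(dz_j),$$
$$\pi^{t+1}_{i\to a}\propto e^{\sum_{b\neq a}\phi^t_{b\to i}}\,\nu,\qquad \pi^{t+1}_{i}\propto e^{\sum_{b}\phi^t_{b\to i}}\,\nu .$$
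Let $\hat x_i^t$ be the mean of the belief $\pi_i^t$.

Let $f(h,\gamma)$ be the mean of the law proportional to $e^{hz-\gamma z^2/2}\nu(dz)$. Primes denote derivatives in $h$, and $f_\gamma=\partial_\gamma f$. We write $\mathbb E_\gamma$ for expectation when $f$ and its derivatives are evaluated at $(\gamma X+\sqrt\gamma Z,\gamma)$, with independent $X\sim\nu$ and $Z\sim\mathcal N(0,1)$. Put
$$\mathrm{mmse}(\gamma)=\mathbb E_\gamma f',\qquad \Gamma(\gamma)=\frac1{\sigma^2+\alpha\,\mathrm{mmse}(\gamma)},\qquad \gamma_0=0,\quad\gamma_{t+1}=\Gamma(\gamma_t).$$
The sequence $\gamma_t$ increases to a limit $\gamma_\infty=\gamma_*$. This is the smallest stationary point of Tanaka's potential
$$\Psi(\gamma)=\tfrac12(\sigma^2\gamma-\log\gamma)+\alpha I(X;\sqrt\gamma X+Z).$$
Define
$$\lambda=\alpha\gamma_*^2\,\mathbb E_{\gamma_*}[(f')^2],\qquad \mu=\lambda-\tfrac12\alpha\gamma_*^2\,\mathbb E_{\gamma_*}[f'''] .$$
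Lemma 4 shows that always $\lambda\le1$ and $\mu<1$, and that $\lambda<1$ for almost every $\sigma$.

**Approximate message passing** (AMP) iterates, from $0$, the map $F(h,\omega,\gamma)=(h^+,\omega^+,\gamma^+)$ on $\mathcal X=\mathbb R^K\oplus\mathbb R^N\oplus\mathbb R$ given by
$$\omega^+=\gamma^+(y-Am+V\omega),\qquad h^+=A^{\mathsf T}\omega^++\gamma^+m,$$
where $m_i=f(h_i,\gamma)$ is the current estimate and $V=N^{-1}\sum_if'(h_i,\gamma)$. *Adaptive AMP* uses $\gamma^+=(\sigma^2+V)^{-1}$. *Bayes AMP* uses $\gamma^+=\Gamma(\gamma)$, with $\Gamma$ extended smoothly to $\mathbb R$.

### 1.2 Previous results

Theorem 1 of Montanari, Prabhakar and Tse [1] treats Gaussian symbols and $\pm1$ signatures. With probability tending to one, BP converges as $t\to\infty$ at fixed $N$, and its means are correct. The later analyses [2, 3] also concern Gaussian messages, whose means evolve linearly. For non-Gaussian symbols, the strongest results I know of are the following.

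* **Exact BP.** Montanari and Tse [4] analysed sparse signatures, for which the graph is locally a tree. On the complete graph, Genovese and Piana [5] recently derived AMP rigorously from BP. They treat a quadratic model and a fixed number of iterations.
* **AMP for finitely many steps.** The algorithm goes back to Kabashima [6]. State evolution describes it for fixed $t$ as $N\to\infty$ [7, 8], also for non-Gaussian matrices [9, 10]. Li and Wei [11] reach polynomially many iterations in sparse and robust regression.
* **The optimal error.** Tanaka's formula [12] was proved in [13, 14]. It implies that AMP is optimal in the iterated limit $\lim_t\lim_N$ when $\gamma_*$ is the unique minimizer of $\Psi$.
* **Convergence at fixed $N$.** For Gaussian $A$, Celentano, Fan, Lin and Mei [15] proved convergence of a different algorithm, natural gradient descent on the TAP free energy started from an AMP iterate. They note that AMP theory does not guarantee the existence of, or convergence to, AMP fixed points at finite size. In $\mathbb Z_2$-synchronization, AMP is known to converge at sufficiently large signal strength [16].

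### 1.3 Results

"Whp" means with probability tending to one as $N\to\infty$, and $d$ is total variation distance.

**Theorem 1.** *Suppose $\lambda<1$ and $\mu>-1$. Put $\rho_0=\max(\sqrt\lambda,|\mu|)<1$ and fix $\rho\in(\rho_0,1)$.*

*(a) Convergence. There is a constant $C$, independent of $N$, such that whp BP has a fixed point $\pi^\infty$ and, for all $t\ge0$,*
$$\frac1K\sum_i d(\pi_i^t,\pi_i^\infty)^2+\max_a\frac1K\sum_i d(\pi_{i\to a}^t,\pi_{i\to a}^\infty)^2\le C\rho^{2t}.$$

*(b) State evolution for all times. For every Lipschitz function $\varphi$, in probability,*
$$\sup_{0\le t\le\infty}\Big|\frac1K\sum_i\varphi(x_i,\hat x_i^t)-\mathbb E_{\gamma_t}\varphi(X,f)\Big|\to0 .$$

*(c) Correctness. If $\gamma_*$ is the unique global minimizer of $\Psi$, then*
$$\frac1K\sum_i\mathbb E\big(\hat x_i^\infty-\mathbb E[x_i\mid y,A]\big)^2\to0 .$$

We set $\hat x^\infty=0$ on the event that BP does not converge.

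**Corollary 2.** *Let $\nu$ be uniform on $\{\pm1\}$. For every $\alpha$, Theorem 1 applies for all but finitely many $\sigma$. If $\alpha\le4/3$, all three conclusions hold for every $\sigma>0$.*

For binary symbols the mean determines the law, so (c) says that BP computes the posterior marginals. By (b), its bit error rate tends to $\mathbb P(Z>\sqrt{\gamma_*})$.

**Theorem 3.** *Under the hypotheses of Theorem 1, adaptive AMP whp converges to a fixed point of $F$, with root-mean-square distance at most $C\rho^t$ for all $t$. Its estimates satisfy (b) and (c). The same holds for Bayes AMP assuming only $\lambda<1$, with $\rho_0=\sqrt\lambda$.*

Thus Bayes AMP converges for every compactly supported prior, every load and almost every noise level. This includes the phase in which it is not optimal.

**Scope.** For a Gaussian prior the formulas would give $\rho_0=\sqrt\alpha\,\gamma_*/(1+\gamma_*)$, the rate suggested in [1, §4]. Our proof assumes compact support, and it does not quantify "whp".

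The number $\mu$ measures stability transverse to the Nishimori line, in the sense of [17]. The condition $\mu>-1$ is not automatic. Take $\nu=\mathrm{Bernoulli}(p)$ and $\alpha p=\sigma^2=0.1$, with $p\to0$. Then $f'''=f'-6(f')^2$, $\mathbb Ef'\sim p$ and $\mathbb E(f')^2=O(p^2)$, so $\gamma_*\to5$, $\lambda\to0$ and $\mu\to-5/4$. We make no claim about BP when $\mu\le-1$ or $\lambda=1$.

### 1.4 Method and conventions

State evolution shows that the $k$-th AMP iterate is within $e^{-ck}$ of being a fixed point. We show that a fixed power of the iteration is a contraction on a ball of radius $e^{-o(k)}$ around it.

Section 3 bounds products of Jacobians along the orbit. At nearby points the Jacobian can change by order one, but essentially only on a sparse set of users. Section 4 controls such changes by deleting those users. Section 5 obtains the subexponential radius by an induction on scales. Section 6 compares exact BP with AMP, including first derivatives.

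We borrow Gaussian conditioning from [7, 8], and the idea of conditioning on an AMP orbit to study its neighbourhood from [18]. We also use intrinsic freeness [19], linearization [20], interpolation of high trace moments in the spirit of [21], and leave-one-out estimates as in [22].

For vectors of either length, $\langle u,v\rangle=N^{-1}\sum_iu_iv_i$, $\|u\|^2=\langle u,u\rangle$ and $u^*=\langle u,\cdot\rangle$. The Euclidean and sup norms are $|\cdot|_2$ and $|\cdot|_\infty$. For operators, $\|\cdot\|$ is the operator norm. Entrywise products are written $\circ$.

**A constant $C$ depends neither on $N$ nor on a time index.** Other dependence is shown by subscripts. In Sections 2–6, "whp" and $o(1)$ refer to $N\to\infty$ with the time indices fixed, and $o(1)$ is meant in probability.

## 2. Preliminaries

### 2.1 The scalar channel

The derivatives of $f$ are joint cumulants of bounded variables, so they are bounded. In particular $0<f'\le R^2$ and $f_\gamma=-ff'-f''/2$. Also $\frac{d}{d\gamma}\mathrm{mmse}=-\mathbb E_\gamma(f')^2$ [23].

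**Lemma 4.** *Always $0<\lambda\le1$ and $\mu<1$. For fixed $\nu,\alpha$, we have $\lambda<1$ for almost every $\sigma$. For binary symbols, $\mu\ge0$, and $\lambda=1$ for at most finitely many $\sigma$. If moreover $\alpha\le4/3$, then $\lambda<1$ and $\Psi$ is strictly convex.*

*Proof.* We have $\lambda=\Gamma'(\gamma_*)\le1$, because $\Gamma(\gamma)>\gamma$ on $[0,\gamma_*)$. Put $S(\gamma)=1/\gamma-\alpha\,\mathrm{mmse}(\gamma)$. Then
$$2\Psi'=\sigma^2-S,\qquad -\gamma^2S'(\gamma)=1-\alpha\gamma^2\mathbb E_\gamma(f')^2 .$$
So $\lambda=1$ forces $\sigma^2$ to be a critical value of $S$, and Sard's theorem applies.

Given the channel output, $Z$ has conditional variance $\gamma f'$. Gaussian integration by parts therefore gives
$$\gamma\mathbb E_\gamma f'''=\mathbb E_\gamma[(Z^2-1)f']\ge\gamma\mathbb E_\gamma(f')^2-\mathbb E_\gamma f'.$$
Hence $\mu\le\frac12(\lambda+1-\sigma^2\gamma_*)<1$.

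For binary symbols, $f=\tanh h$. The output has density $e^{-\gamma/2}\cosh h$ with respect to $\mathcal N(0,\gamma)$. Since $((f')^2-f'''/2)\cosh=-2\,\mathrm{sech}''$,
$$\mu=-2\alpha\gamma_*^{3/2}e^{-\gamma_*/2}\,\mathbb E[Z\,\mathrm{sech}'(\sqrt{\gamma_*}Z)]\ge0 .$$
Since $\int\mathrm{sech}^3=\pi/2$,
$$\gamma^2\mathbb E_\gamma(f')^2\le\sqrt{\pi/8}\,\gamma^{3/2}e^{-\gamma/2}<3/4 .$$
This proves the last assertion. It also confines the zeros of the real-analytic function $S'$ to a compact subset of $(0,\infty)$, so there are finitely many. ∎

Corollary 2 follows from this lemma and Theorem 1.

From now on $F$ is either version of AMP, under the corresponding hypotheses. Fix $\rho_0<\rho_1<\rho<1$. Since $\Gamma'(\gamma_*)=\lambda<\rho_1^2$, we have $\gamma_*-\gamma_t\le C\rho_1^{2t}$.

### 2.2 The matrix and a reference orbit

Put $\tau=N^{-1/2}\log N$. Standard estimates [24, 25] give, whp and uniformly in $a,i$,
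$$\begin{gathered}\|A\|\le C,\qquad |A_{ai}|\le\tau,\qquad \sum_jA_{aj}^4+\sum_bA_{bi}^4\le \frac CN,\\ \sum_bA_{bi}^2=1+o(1),\qquad \|A\circ A-N^{-1}\mathbf 1\mathbf 1^{\mathsf T}\|=o(1).\end{gathered}\tag{1}$$

Let $V_t=\alpha\,\mathrm{mmse}(\gamma_t)$. The *reference orbit* $\xi^t=(h^t,\omega^t,\gamma_t)$ is AMP with these deterministic coefficients. Explicitly, $\xi^0=0$, $m^t=f(h^t,\gamma_t)$, $v^t=f'(h^t,\gamma_t)$, $e^t=x-m^t$, and
$$\begin{aligned}g^t&=Ae^t+V_t\omega^t,&\omega^{t+1}&=\gamma_{t+1}(\sigma w+g^t),\\ b^{t+1}&=A^{\mathsf T}\omega^{t+1}-\gamma_{t+1}e^t,& h^{t+1}&=\gamma_{t+1}x+b^{t+1}.\end{aligned}\tag{2}$$

We use the following form of **state evolution** ([8] for Gaussian matrices, [9, 10] in general). For fixed $k$, the empirical laws of the rows of $(x,b^1,\dots,b^k)$ and $(w,g^0,\dots,g^k)$ converge in probability in Wasserstein-2 distance. In the limit, $(b^t)$ is a centred Gaussian vector independent of $x$, with covariance $\lim\langle\omega^s,\omega^t\rangle$. Likewise $(g^t)$ is a centred Gaussian vector independent of $w$, with covariance $\lim\langle e^s,e^t\rangle$.

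These covariances are
$$\lim\langle\omega^s,\omega^t\rangle=\gamma_s,\qquad\lim\langle e^s,e^t\rangle=V_t\qquad(s\le t).$$
Indeed, the first identity up to time $t$ makes the limit of $h^t$ sufficient for $X$ among the first $t$ observations. This gives the second identity at time $t$. Then $\langle\omega^{s+1},\omega^{t+1}\rangle\to\gamma_{s+1}\gamma_{t+1}(\sigma^2+V_t)=\gamma_{s+1}$.

Both covariance matrices are nonsingular, by strict monotonicity of $\gamma_t$ and $V_t$. It also follows that whp
$$\|\xi^t\|\le C,\qquad \|F(\xi^t)-\xi^{t+1}\|=o(1),\qquad\|\xi^t-\xi^s\|\le C\rho_1^s\quad(s\le t).\tag{3}$$

**Lemma 5.** *For fixed $t$ and $p$, $\mathbb E|\omega^t|_\infty^p\le N^{o(1)}$, uniformly over entry laws with bounded sub-Gaussian norm. Moreover, $\max_a|\sum_jA_{aj}^2v_j^t-V_t|=o(1)$.*

*Proof.* Let a superscript $(a)$ denote (2) run with row $a$ of $A$ set to zero. Off coordinate $a$, the difference between the two runs obeys a Lipschitz recursion with forcing $(A_{aj}\omega_a^s)_j$. Thus
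$$|h^t-h^{t,(a)}|_2\le C_t(1+\|A\|)^{2t}\max_{s\le t}|\omega_a^s| .$$
Insert this into the formula for $\omega_a^{t+1}$. Induction gives
$$|\omega_a^t|\le C_t(1+\|A\|)^{C_t}\Big(|w_a|+\max_{s<t}\Big|\sum_jA_{aj}e_j^{s,(a)}\Big|\Big).$$
The sums are sub-Gaussian, since $e^{s,(a)}$ is bounded and independent of row $a$. So each $\omega_a^t$ has bounded moments of all orders, which proves the first claim.

By (1), replacing $v^t$ by $v^{t,(a)}$ changes $\sum_jA_{aj}^2v_j^t$ and $\langle\mathbf 1,v^t\rangle$ by at most $N^{-1/2+o(1)}$. Bernstein's inequality and a union bound give the second claim. ∎

### 2.3 Jacobians

Let $D_t=\operatorname{diag}(v^t)$, and evaluate derivatives of $f$ at $(h^t,\gamma_t)$. Define $J_t:(\dot h,\dot\omega,\dot\gamma)\mapsto(\dot h^+,\dot\omega^+,\dot\gamma^+)$ by
$$\begin{aligned}\dot m&=D_t\dot h+f_\gamma\dot\gamma,\qquad \dot V=(f'')^*\dot h+\alpha\mathbb E_{\gamma_t}[f'_\gamma]\dot\gamma,\qquad\dot\gamma^+=-\gamma_{t+1}^2\dot V,\\ \dot\omega^+&=\gamma_{t+1}(-A\dot m+V_t\dot\omega+\omega^t\dot V)+\omega^{t+1}\dot\gamma^+/\gamma_{t+1},\\ \dot h^+&=A^{\mathsf T}\dot\omega^++\gamma_{t+1}\dot m+m^t\dot\gamma^+ .\end{aligned}\tag{4}$$
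For Bayes AMP, use $\dot\gamma^+=\Gamma'(\gamma_t)\dot\gamma$ instead.

Let $\Pi$ be the projection onto the $h$ component, and put $B_tu=\gamma_{t+1}(u-A^{\mathsf T}Au,-Au,0)$. This is the effect of adding $u$ to $\dot m$. Direct differentiation shows that whp, for all $\xi=(h,\omega,\gamma)$ with $\beta=\|\xi-\xi^t\|\le1$,
$$\|DF(\xi)-J_t-B_t\operatorname{diag}(\Delta)\Pi\|\le C\beta+o(1),\qquad|\Delta|_\infty\le R^2,\quad\|\Delta\|\le C\beta,\tag{5}$$
where $\Delta=f'(h,\gamma)-v^t$. Also $\|J_t\|+\|B_t\|\le C$, so $F$ is $C$-Lipschitz on this ball.

## 3. Stability along the orbit

**Proposition 6.** *There is a constant $C_1$ such that, for every $n$ and every fixed $k\ge k_0(n)$, whp*
$$\|J_{k+n-1}\cdots J_k\|\le C_1\rho_1^n .$$

Write $M$ for this product.

### 3.1 Gaussian signatures

**Step 1: conditioning.** Put $T=k+n$, and condition on $x,w$ and the orbit up to time $T$. Let $Q$ project onto the orthogonal complement of $e^0,\dots,e^{T-1}$, and $Q'$ onto that of $\omega^1,\dots,\omega^T$. By Gaussian conditioning [7, 8], $A_0=A-Q'AQ$ is known, and $A$ has the conditional law of $A_0+Q'GQ$, where $G$ is an independent copy of $A$.

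Define finite-rank matrices by
$$W_0e^t=g^t\ \ (0\le t<T),\quad W_0Q=0,\qquad \widetilde W_0\omega^t=b^t\ \ (1\le t\le T),\quad\widetilde W_0Q'=0 .$$
Let $\varphi(x,h)$ be smooth with bounded derivatives. State evolution and Gaussian integration by parts give
$$W_0^{\mathsf T}\omega^{t+1}=\gamma_{t+1}e^t+o(1),\qquad\widetilde W_0^{\mathsf T}\varphi(x,h^t)=\alpha\mathbb E_{\gamma_t}[\varphi']\,\omega^t+o(1).\tag{6}$$
To check these identities, take inner products with each $e^s$ or $\omega^s$ and use nonsingularity of the limiting Gram matrices.

In particular $\widetilde W_0^{\mathsf T}e^t=-V_t\omega^t+o(1)$. By (2), the matrix $E=A_0-W_0-\widetilde W_0^{\mathsf T}$ satisfies $Ee^t=o(1)$ and $E^{\mathsf T}\omega^{t+1}=o(1)$ for $t<T$. Also $Q'EQ=0$. Hence $\|E\|=o(1)$.

**Step 2: the free model.** Let $l_{ai}$ be the creation operators on the full Fock space over $\mathbb C^{NK}$. They satisfy $l_{ai}^*l_{bj}=\delta_{ab}\delta_{ij}$, and the $l_{ai}+l_{ai}^*$ are free semicircular variables. With matrix units $E_{ai}$, put
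$$\mathsf C=N^{-1/2}\sum_{a,i}E_{ai}\otimes l_{ai},\qquad\widetilde{\mathsf C}=N^{-1/2}\sum_{a,i}E_{ia}\otimes l_{ai}.$$
The free model replaces $G$ by $\mathsf C+\widetilde{\mathsf C}^*$ and tensors every other matrix with the identity. Scalar components such as $\dot\gamma$ then take values in Fock space.

For a matrix $Y$ of the appropriate size, $\mathsf C^*Y\mathsf C$ and $\widetilde{\mathsf C}^*Y\widetilde{\mathsf C}$ equal $N^{-1}\operatorname{tr}Y$ times the identity. Hence $Y\mathsf C$ and $Y\widetilde{\mathsf C}$ have norm $o(1)$ when $Y$ has bounded rank and norm. Set
$$W=W_0+\mathsf CQ,\qquad\widetilde W=\widetilde W_0+\widetilde{\mathsf C}Q'.$$

Write $\approx$ and $\lesssim$ for relations valid up to an error in norm that vanishes as $N\to\infty$ and then $k\to\infty$, with $n$ fixed. By (3), we may drop time indices in $[k,T]$ from vectors and scalars, writing $\gamma=\gamma_*$, $V=\lim V_t$ and $\mathbb E=\mathbb E_{\gamma_*}$. We keep the index on $D_t$. For bounded $\varphi$ as above, evaluated at $(x,h^t)$,
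$$\begin{gathered}A_{\rm free}\approx W+\widetilde W^*,\qquad W^*W\approx I,\qquad W^*\omega\approx\gamma e,\qquad\omega^*\omega\approx\gamma,\\ \widetilde W^*\varphi\approx\alpha\mathbb E[\varphi']\,\omega,\qquad\widetilde W^*\operatorname{diag}(\varphi)\widetilde W\approx\alpha\mathbb E[\varphi]\,I+\alpha\mathbb E[\varphi'']\,\omega\omega^* .\end{gathered}\tag{7}$$
These follow from Step 1 and the preceding paragraph. The last relation also uses the integration-by-parts identity
$$\langle b^s,\varphi\circ b^{s'}\rangle=\alpha\mathbb E_{\gamma_t}[\varphi]\langle\omega^s,\omega^{s'}\rangle+\alpha\mathbb E_{\gamma_t}[\varphi'']\langle\omega^s,\omega^t\rangle\langle\omega^t,\omega^{s'}\rangle+o(1).$$

**Step 3: a triangular system.** Apply the free version of (4) successively to a unit vector. All errors below are uniform in that vector. Introduce
$$\mathsf d=\dot h-\widetilde W\dot\omega-x\dot\gamma,\qquad \mathsf c=\omega^*\dot\omega-\dot\gamma,\qquad\Theta_t=\widetilde W^*D_t-\omega(f'')^* .$$
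Put $\kappa=\alpha\mathbb Ef'''$ and $\mathsf p=f_\gamma+xf'=ef'-f''/2$. Given the scalar channel output, $e=X-f$ has mean zero and variance $f'$. Therefore
$$\mathbb E[ef'']=0,\qquad\alpha\mathbb E[e\mathsf p]=-\alpha\mathbb E[(ef')']=\lambda/\gamma^2,\qquad\alpha\mathbb E\mathsf p'=-\lambda/\gamma^2-\kappa/2 .$$
Substituting for $\dot h$ in (4) and using (7) gives
$$\begin{aligned}\dot m&\approx D_t\widetilde W\dot\omega+\mathsf p\dot\gamma+D_t\mathsf d,&\dot V&\approx\kappa\,\omega^*\dot\omega+\alpha\mathbb E[\mathsf p']\dot\gamma+(f'')^*\mathsf d,\\ \widetilde W^*\dot m&\approx V\dot\omega+\omega\dot V+\Theta_t\mathsf d,& e^*\dot m&\approx-(\lambda/\gamma^2)\mathsf c+e^*D_t\mathsf d .\end{aligned}$$
Consequently
$$\dot\omega^+\approx-\gamma(W\dot m+\Theta_t\mathsf d)+\omega\dot\gamma^+/\gamma,\qquad \mathsf d^+\approx W^*\dot\omega^++\gamma\dot m-e\dot\gamma^+ .$$
The last relation in (7), with $\varphi=(f')^2$, gives $\|\gamma D_t\widetilde Wu\|\lesssim\sqrt\lambda\|u\|+C\|\omega^*u\|$. Combining these facts,
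$$\begin{aligned}\mathsf d^+&\approx-\gamma W^*\Theta_t\mathsf d,\\ \|\mathsf c^+\|&\lesssim\lambda\|\mathsf c\|+C\|\mathsf d\|,\\ \|\dot\gamma^+\|&\lesssim|\mu|\,\|\dot\gamma\|+C(\|\mathsf c\|+\|\mathsf d\|),\\ \|\dot\omega^+\|&\lesssim\sqrt\lambda\,\|\dot\omega\|+C(\|\dot\gamma\|+\|\mathsf c\|+\|\mathsf d\|).\end{aligned}\tag{8}$$
For Bayes AMP the only change is that the third line becomes $\dot\gamma^+\approx\lambda\dot\gamma$.

The adjoint of the operator in the first line is $\mathcal T_t\approx-\gamma D_t\widetilde WW+\gamma^2f''e^*$. By (7),
$$e^*\mathcal T_t\approx\lambda e^*,\qquad\|\mathcal T_tu\|\lesssim\sqrt\lambda\|u\|+C\|e^*u\| .$$
So a product of $j\le n$ such operators has norm $\lesssim C(j+1)\lambda^{j/2}$. Solving (8) from top to bottom yields $\|M_{\rm free}\|\lesssim C(n+1)^4\rho_0^n$. Thus, for $k\ge k_0(n)$, whp $\|M_{\rm free}\|\le\theta:=C\rho_1^n$.

**Step 4: back to matrices.** We use [19, Theorem 2.1] in the following form. Let $Y$ be a self-adjoint Gaussian matrix of dimension $O(N)$, with arbitrary mean. Suppose that $\|\mathbb E(Y-\mathbb EY)^2\|=O(1)$ and that the covariance matrix of its entries has norm $O(1/N)$. Then whp its spectrum lies within $o(1)$ of the spectrum of its free model.

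Each $J_t$ is a product of two bounded matrices that are affine in $G$. So $M^*M=Y_1\cdots Y_q$ with $q=4n$ such factors. Let $\mathcal L(z)$ have identity diagonal blocks, and blocks $-zY_1,-Y_2,\dots,-Y_q$ in positions $(1,2),(2,3),\dots,(q,1)$. By block elimination, $\mathcal L(z)$ is invertible exactly when $I-zM^*M$ is.

The same elimination bounds $\|\mathcal L_{\rm free}(z)^{-1}\|$ by $C_n$ for $0\le z\le(2\theta)^{-2}$. Apply the quoted theorem, conditionally, to the self-adjoint dilation of $\mathcal L(z)$, for $z$ in a sufficiently fine finite grid. Whp $\mathcal L(z)$ is invertible on the whole interval. Hence $\|M\|<2\theta$.

### 3.2 General signatures

It suffices to show that if $\|M\|\le\theta$ whp for Gaussian entries, with $\theta>0$ fixed, then $\|M\|\le2\theta$ whp for general entries. We regard $M$ as a function of $A$, including its dependence through (2).

Let $\mathsf H$ be the self-adjoint dilation of $M/\theta$, and let $p$ be an even integer with $p\sim\log^2N$. Put
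$$\mathsf T=\operatorname{tr}(I+\mathsf H^p),\qquad\Phi=\chi(p^{-1}\log\mathsf T),$$
where $\chi$ is a smooth nondecreasing function equal to $0$ below $1/4$ and $1$ above $1/2$. For large $N$, $\Phi=0$ when $\|M\|\le\theta$, and $\Phi=1$ when $\|M\|\ge2\theta$. We show that $\mathbb E\Phi$ is asymptotically independent of the entry law.

Write $\partial=\partial/\partial A_{ai}$. Let $\Lambda$ denote any fixed power of $\log N+\|A\|+\max_{t\le T}|\omega^t|_\infty$.

Call a family of vectors $(z^{ai})$ *thin* if
$$\max_{a,i}|z^{ai}|_2\le\Lambda,\qquad\Big\|\sum_{a,i}z^{ai}(z^{ai})^{\mathsf T}\Big\|\le\Lambda N .$$
The coordinate vectors indexed by $a$, or by $i$, form thin families. Thinness is preserved by sums, by scalar factors bounded by $\Lambda$, and by applying a common matrix of norm at most $\Lambda$. It is also preserved by entrywise products, because $|u^{\mathsf T}(z\circ z')|\le|u\circ z|_2|z'|_2$. Differentiating (2) therefore shows inductively that $\partial^r\omega^t$ and $\partial^rh^t$ are thin for $1\le r\le5$. The same holds for functions of $h^t$ with bounded derivatives.

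Call a family of matrices $(Y^{ai})$ *thin* if $\max\|Y^{ai}\|\le\Lambda$ and both $\sum (Y^{ai})^{\mathsf T}Y^{ai}$ and $\sum Y^{ai}(Y^{ai})^{\mathsf T}$ have norm at most $\Lambda N$. Examples are $E_{ai}$, and also $\operatorname{diag}(z^{ai})$ and the column $N^{-1/2}z^{ai}$ for a thin vector family. This class is closed under transposes, sums, products, and multiplication by a common matrix of norm at most $\Lambda$. In orthonormal coordinates, the vectors in (4) carry a factor $N^{-1/2}$. Hence $\partial^r\mathsf H$ is thin for $1\le r\le5$.

The derivative $\partial^r\mathsf T$ is a sum of at most $p^r$ terms $\operatorname{tr}(Y_1\mathsf H^{p_1}\cdots Y_j\mathsf H^{p_j})$, with $j\le r$, thin $Y_l$, and $\sum p_l=p-j$. By cyclicity assume $\vartheta=p_1/(p-j)\ge1/r$. Put $P=|\mathsf H|^{p-j}$, so that $\operatorname{tr}P\le\mathsf T$.

In Schatten norms, the three-lines theorem gives $\|Y_1P^\vartheta\|_{1/\vartheta}\le\|Y_1P\|_1^\vartheta\|Y_1\|^{1-\vartheta}$. By Hölder's inequality, each term is at most
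$$\Lambda\,\|Y_1P\|_1^\vartheta\,\mathsf T^{1-\vartheta}.$$
Expand $P$ in its eigenbasis. For each unit eigenvector $u$, thinness bounds the average of $|Y_1^{ai}u|_2$ over $(a,i)$ by $\Lambda N^{-1/2}$. Jensen's inequality and the chain rule now give
$$|\partial^r\Phi|\le\Lambda\quad(r\le5),\qquad\frac1{NK}\sum_{a,i}|\partial^4\Phi|\le\Lambda N^{-1/8}.\tag{9}$$

Let $A(s)$ have independent entries, each drawn from the given law with probability $s$ and from the Gaussian law otherwise. Then $\frac d{ds}\mathbb E\Phi(A(s))$ is the sum over $(a,i)$ of the expected change when that entry is switched from the Gaussian law to the given law.

Expand to fourth order around $A_{ai}=0$. The first three moments agree, so only the fourth-order term and a fifth-order remainder survive. Restoring the original entry in $\partial^4\Phi$ costs another fifth-order remainder.

Changing one entry by $\delta$ changes $\omega^t$ in Euclidean norm by at most $\sqrt N|\delta|$ times a fixed polynomial in $\|A\|$, $|\delta|$ and $\|w\|$. So Lemma 5 bounds the moments of $\Lambda$ by $N^{o(1)}$, uniformly over all intermediate points. By (9),
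$$\Big|\frac d{ds}\mathbb E\Phi(A(s))\Big|\le \frac C{N^{2}}\sum_{a,i}\mathbb E|\partial^4\Phi(A(s))|+N^{-1/2+o(1)}\le N^{-1/8+o(1)} .$$
Integrating over $s\in[0,1]$ proves Proposition 6. ∎

## 4. Sparse perturbations

For $S\subset[K]$, let $P_S$ be the coordinate projection, $A_S=AP_S$ and $A^S=A-A_S$. Put $\psi(\varepsilon)=\sqrt{\varepsilon\log(e/\varepsilon)}$ for $0<\varepsilon\le1$.

Suppose that, for each $S$, matrices $M_S,M_S'$ and a vector $z_S$ are functions of $(A^S,x,w)$. For fixed $\varepsilon$, whp, simultaneously for all $|S|,|S'|\le\varepsilon N$,
$$\begin{gathered}\|A_S^{\mathsf T}M_SA_S-N^{-1}(\operatorname{tr}M_S)P_S\|\le C\psi(\varepsilon)\|M_S\|,\\ \|P_{S'}M_S'A_S\|\le C\psi(\varepsilon)\|M_S'\|,\qquad\|A_S^{\mathsf T}z_S\|\le C\psi(\varepsilon)\|z_S\| .\end{gathered}\tag{10}$$
Indeed, $A_S$ is independent of these objects. For fixed unit test vectors, the Hanson–Wright and Hoeffding inequalities [24] bound the probability of a relative deviation $u$ by $2e^{-cN\min(u,u^2)}$. The sets, together with $1/4$-nets of the corresponding spheres, give only $e^{CN\psi(\varepsilon)^2}$ choices.

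Let $\xi^{t,S}$ be the AMP orbit for the matrix $A^S$ and the observation $A^Sx+\sigma w$. Restoring the deleted columns changes one AMP step only through the terms $A_S(x-m)$ and $A_S^{\mathsf T}\omega^{t+1,S}$. By (10), whp, for all $|S|\le\varepsilon N$,
$$\|\xi^{t,S}-\xi^t\|\le1\quad\Longrightarrow\quad\|\xi^{t+1,S}-F(\xi^{t,S})\|\le C\psi(\varepsilon).\tag{11}$$
Since $\varepsilon$ is arbitrary, this gives $\max_i\|\xi^{t,\{i\}}-\xi^t\|=o(1)$.

For $t>s$, let $U_{t,s}=\Pi J_{t-1}\cdots J_{s+1}B_s$. This is the response of $h^t$ to a perturbation of $m^s$.

**Proposition 7.** *Fix $s<t$ and $\varepsilon\in(0,1]$. Whp, every set $S$ with $|S|\le\varepsilon N$ and $\max_{j\le t}\|\xi^{j,S}-\xi^j\|\le\varepsilon$ satisfies*
$$\|P_SU_{t,s}P_S\|\le C_{t-s}\,\psi(\varepsilon).$$

*Proof.* Let $J_t^0$ be (4) without its finite-rank terms:
$$\dot\omega^+=\gamma_{t+1}(V_t\dot\omega-AD_t\dot h),\qquad\dot h^+=A^{\mathsf T}\dot\omega^++\gamma_{t+1}D_t\dot h .$$
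Define $U^0_{t,s}$ with $J^0$ in place of $J$. Define matrices $H_{t,s},\Omega_{t,s}$ by
$$(H_{t,s}b,\Omega_{t,s}b)=J^0_{t-1}\cdots J^0_{s+1}(A^{\mathsf T}b,b),\qquad b\in\mathbb R^N .$$
We prove the bound for both $U$ and $U^0$ by induction on $t-s$, together with
$$N^{-1}\operatorname{tr}\Omega_{t,s}=\mathbf 1_{\{t=s+1\}}+o(1).\tag{12}$$
For $t=s+1$, (12) holds because $\Omega_{s+1,s}=I$. In this proof, implicit constants depend on $t-s$, and $\psi=\psi(\varepsilon)$.

*From traces to the bound.* Assume (12) for all time differences up to $t-s$. Define $H^S,\Omega^S$ as above, using $A^S$ and $D_j^S=\operatorname{diag}f'(h^{j,S},\gamma_j)$. Then $P_SH^S_{j,s}=0$.

The matrices $A_S$ and $D_j-D_j^S$ have trace norm $O(\varepsilon N)$. By telescoping, (12) holds for $\Omega^S$ with an extra error $O(\varepsilon)$. Hence (10) gives
$$A_S^{\mathsf T}\Omega^S_{j,s}A_S=\mathbf 1_{\{j=s+1\}}P_S+O(\psi).\tag{13}$$
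Outside a set $S'$ of size at most $\varepsilon N$, the entries of $D_j-D_j^S$ are $O(\sqrt\varepsilon)$. Also $\|f''(h^j,\gamma_j)-f''(h^{j,S},\gamma_j)\|=O(\varepsilon)$. The other two bounds in (10) therefore give
$$(D_j-D_j^S)H^S_{j,s}A_S=O(\psi),\qquad f''(h^j,\gamma_j)^*H^S_{j,s}A_S=O(\psi).\tag{14}$$

Take a unit vector $u$ supported on $S$. Put $b=-\gamma_{s+1}A_Su$ and $\zeta^j=(H^S_{j,s}b,\Omega^S_{j,s}b,0)$. By (13), $\zeta^{s+1}=B_su+O(\psi)$.

For $s<j<t$, both $J_j\zeta^j$ and $J_j^0\zeta^j$ equal $\zeta^{j+1}+O(\psi)$. Indeed, (14) lets us replace $D_j$ by $D_j^S$ and discard $\dot V$. The resulting $\dot m$ vanishes on $S$. The only remaining discrepancy is $A_S^{\mathsf T}\Omega^S_{j+1,s}b$, which is $O(\psi)$ by (13).

Thus $U_{t,s}u$ and $U^0_{t,s}u$ are within $O(\psi)$ of $H^S_{t,s}b$, which vanishes on $S$.

*From the bound to the next trace.* Applied to singletons, with $\varepsilon$ arbitrarily small, the bound shows that the diagonal entries of $U^0_{t,s}$ are uniformly $o(1)$. The definitions give
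$$\Omega_{t+1,s}=\gamma_{t+1}(V_t\Omega_{t,s}-AD_tH_{t,s}),\qquad H_{t,s}A=-\frac{U^0_{t,s}}{\gamma_{s+1}}+\begin{cases}I,&t=s+1,\\U^0_{t,s+1}D_{s+1},&t>s+1.\end{cases}$$
Hence $N^{-1}\operatorname{tr}(D_tH_{t,s}A)=V_t\mathbf 1_{\{t=s+1\}}+o(1)$. This proves (12) for $(t+1,s)$. ∎

## 5. Contraction at a subexponential scale

Proposition 7 requires the deleted system to stay close to the original one. The Lipschitz bound on $F$ guarantees this up to time $k$ only when $|S|/N$ is exponentially small in $k$, which is not enough. We improve it by using contraction at one scale to reach much later times at a slightly smaller scale.

Fix a constant $C_0$. The parameters $L,k_0,\delta,\varepsilon_*$ are chosen in Lemma 8. For $0<\varepsilon\le\varepsilon_*$, let $\mathcal S(k,\varepsilon)$ be the statement
$$\text{whp,}\quad\|\xi^{t,S}-\xi^t\|\le\varepsilon_*\quad\text{for all }t\le k\text{ and all }|S|\le\varepsilon N .$$
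Let $\mathcal R$ be a normed space, possibly zero. An operator on $\mathcal X\oplus\mathcal R$ is *$\varepsilon$-admissible at time $t$* if it is within $\delta$ of an operator
$$\begin{pmatrix}J_t+B_t\operatorname{diag}(\Delta)\Pi&\mathsf Z\\0&0\end{pmatrix},\qquad|\Delta|_\infty\le R^2,\quad\|\mathsf Z\|\le C_0,\tag{15}$$
with $\|\Delta\|\le\delta\sqrt{\varepsilon/L}$.

**Lemma 8.** *There are $L,k_0$ and $\delta,\varepsilon_*\in(0,1)$, with $\rho^L\le1/2$, such that the following holds. If $\mathcal S(k,\varepsilon)$ holds and $k_0\le t\le k-L$, then whp every time-ordered product of $\varepsilon$-admissible operators at times $t,\dots,t+L-1$ has norm at most $\rho^L$.*

*Proof.* Let $S$ be the set of coordinates at which one of the $L$ vectors $\Delta$ exceeds $\delta$ in absolute value. Then $|S|\le\varepsilon N$. At a total cost $C_L\delta$, we may replace every factor by (15), with $\Delta$ restricted to $S$.

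Expand a product of $n\in\{L-1,L\}$ consecutive upper-left blocks. By Proposition 6, the terms with at most one factor $\Delta$ have total norm at most $CL\rho_1^L$, once $k_0$ is large in terms of $L$. Every other term contains a factor $P_SU_{t',s'}P_S$. By Proposition 7, applied with $\varepsilon_*$, these terms have total norm at most $C_L\psi(\varepsilon_*)$.

The full product therefore has norm at most $CL\rho_1^L+C_L(\delta+\psi(\varepsilon_*))$. Choose $L$ large, and then $\delta$ and $\varepsilon_*$ small. ∎

**Proposition 9.** *Let $\varepsilon_j=\exp(-2j^{3/2})$. There is $j_0$ such that $\mathcal S(j^2-j_0^2,\varepsilon_j)$ holds for all $j\ge j_0$.*

*Proof.* We claim that, for some constant $C_2$, $\mathcal S(k,\varepsilon)$ implies $\mathcal S(k+n,\varepsilon')$ whenever
$$C_2\psi(\varepsilon')\le\sqrt\varepsilon\qquad\text{and}\qquad C_2^{\,n+1}\psi(\varepsilon')\le\varepsilon_* .\tag{16}$$

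Assume $\mathcal S(k,\varepsilon)$. By (3), (5) and Lemma 8, there is a constant $c>0$ such that whp $F^L$ is $\frac12$-Lipschitz on the ball of radius $c\sqrt\varepsilon$ around $\xi^t$, for $k_0\le t\le k-L$.

Let $|S|\le\varepsilon'N$ and $z_t=\|\xi^{t,S}-\xi^t\|$. By (3) and (11), as long as these distances stay below $1$,
$$z_{t+1}\le C(z_t+\psi(\varepsilon')).$$
If also $k_0\le t\le k-L$ and $z_t\le c\sqrt\varepsilon$, then
$$z_{t+L}\le\tfrac12z_t+C\psi(\varepsilon').$$
Start from $z_0=0$. Use the first inequality for $k_0$ steps and then the second in blocks of length $L$. This gives $z_t\le C'\psi(\varepsilon')$ for all $t\le k$, with $C'$ independent of $k$. The first condition in (16) keeps the orbit inside the required balls. Applying the first inequality $n$ more times, with the second condition in (16), proves the claim.

Now take $\varepsilon=\varepsilon_j$, $\varepsilon'=\varepsilon_{j+1}$ and $n=2j+1$. Both conditions in (16) hold for all large $j$, because
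$$\frac{\psi(\varepsilon_{j+1})}{\sqrt{\varepsilon_j}}\le Cj^{3/4}e^{-\frac32\sqrt j},\qquad C_2^{2j+2}\psi(\varepsilon_{j+1})\le e^{Cj-j^{3/2}} .$$
Since $\mathcal S(0,\varepsilon_{j_0})$ is trivial, induction completes the proof. ∎

## 6. Exact belief propagation

In this section $J_t$ is the Jacobian for adaptive AMP.

### 6.1 Coordinates

A *state* is $\Xi=(h,\omega,\gamma,r)$, where $r$ consists of functions $r_i,r_{ai}\in C[-R,R]$. Its norm is
$$\|\Xi\|=\|(h,\omega,\gamma)\|+\Big(\frac1N\sum_i|r_i|_\infty^2\Big)^{1/2}+\max_a\Big(\frac1N\sum_i|r_{ai}|_\infty^2\Big)^{1/2}.$$
A state encodes beliefs and messages through
$$\pi_i(dz)\propto e^{h_iz-\gamma z^2/2+\int_0^zr_i}\,\nu(dz),\qquad\pi_{i\to a}(dz)\propto e^{-A_{ai}\omega_az+N^{-3/4}\int_0^zr_{ai}}\,\pi_i(dz).$$
Let $m_i,v_i$ be the mean and variance of $\pi_i$.

Fix a chip $a$ and abbreviate $A_j=A_{aj}$. For $I\subset[K]$, let $\ell_I$ be the log-density of $\sigma Z+\sum_{j\notin I}A_jX_j$, with independent $X_j\sim\pi_{j\to a}$. Write $\ell=\ell_\emptyset$ and $\ell_i=\ell_{\{i\}}$. Given that this sum equals $\mathsf y$, the variable $X_j$ has law
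$$\hat\pi_j(dz)\propto e^{\ell_{I\cup j}(\mathsf y-A_jz)}\pi_{j\to a}(dz).$$
With $X\sim\hat\pi_j$ and $\mathsf l_p=\ell^{(p)}_{I\cup j}(\mathsf y-A_jX)$, differentiation gives
$$\ell_I'=\mathbb E\mathsf l_1,\qquad\ell_I''=\mathbb E\mathsf l_2+\operatorname{Var}\mathsf l_1,\qquad\ell_I'''=\mathbb E\mathsf l_3+3\operatorname{Cov}(\mathsf l_1,\mathsf l_2)+\kappa_3(\mathsf l_1,\mathsf l_1,\mathsf l_1),\tag{17}$$
where $\kappa_3$ is the third joint cumulant.

The outgoing message is $\phi_{a\to i}(z)=\ell_i(y_a-A_iz)$, up to a constant. Put $\omega_a^+=-\ell'(y_a)$. The first identity in (17), with $I=\emptyset$ and $\mathsf y=y_a$, gives exactly
$$\phi_{a\to i}'(z)=A_{ai}\omega_a^++A_{ai}^2q_{ai}(z),\qquad q_{ai}(z)=-\mathbb E_{\hat\pi_i}\int_z^X\ell_i''(y_a-A_iz')\,dz' .\tag{18}$$
Define $\mathcal F(\Xi)$ by this $\omega^+$ and
$$\begin{gathered}\gamma^+=(\sigma^2+\langle\mathbf 1,v\rangle)^{-1},\qquad h^+=A^{\mathsf T}\omega^++\gamma^+m,\\ r_i^+(z)=\sum_aA_{ai}^2q_{ai}(z)-\gamma^+(m_i-z),\qquad r_{ai}^+=-N^{3/4}A_{ai}^2q_{ai}.\end{gathered}$$
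The map $\mathcal F$ is smooth. By (18), $\Xi^t=\mathcal F^t(0)$ encodes exactly the BP messages and beliefs at time $t$.

**Proposition 10.** *Fix $t$. Whp, uniformly over states with $\beta=\|\Xi-(\xi^t,0)\|\le1$:*

*(i) $\|\mathcal F(\Xi)-(\xi^{t+1},0)\|\le C\beta+o(1)$.*

*(ii) $D\mathcal F(\Xi)$ is within $C(\beta+\|\omega^{t+1}-\omega^t\|)+o(1)$ of an operator (15) with $\|\Delta\|\le C\beta$. The constant $C_0$ in (15) does not depend on $t$.*

In the proof we enlarge $\beta$ by a uniform $o(1)$, so that $O(\beta)$ absorbs such terms. We use repeatedly that tilting a law by $e^u$ changes it by $O(|u|_\infty)$ in total variation. By (1) and Cauchy–Schwarz, every vector $z$ satisfies
$$\sum_j|A_jz_j|\le C\sqrt N\|z\|,\qquad\sum_jA_j^2|z_j|\le C\|z\|,\tag{19}$$
and the same holds for columns. Also $\|m-m^t\|+\|v-v^t\|=O(\beta)$. Hence $\gamma^+=\gamma_{t+1}+O(\beta)$, and Lemma 5 gives $\sum_jA_j^2v_j=V_t+O(\beta)$ uniformly in $a$.

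### 6.2 A local limit estimate on the whole line

Let $M_j(\theta)$ and $v_j(\theta)$ be the mean and variance of $\pi_{j\to a}$ tilted by $e^{\theta A_jz}$. For $\mathsf y\in\mathbb R$, let $\theta$ solve
$$\sigma^2\theta+\sum_{j\notin I}A_jM_j(\theta)=\mathsf y.\tag{20}$$
The left side has derivative $s^2(\theta)=\sigma^2+\sum_{j\notin I}A_j^2v_j(\theta)\in[\sigma^2,C]$, so the solution exists and is unique. Uniformly in $\mathsf y$, $I$ and the messages,
$$\ell_I'(\mathsf y)=-\theta+O(\tau),\qquad\ell_I''(\mathsf y)=-s^{-2}(\theta)+O(\tau),\qquad|\ell_I'''(\mathsf y)|+|\ell_I''''(\mathsf y)|=O(\tau).\tag{21}$$

To see this, exponentially tilt the whole sum by $\theta$. It then has mean $\mathsf y$ and variance $s^2(\theta)$. Replace its centred summands one at a time by Gaussians of equal variance. The characteristic function at $u$ changes by at most
$$C|u|^3e^{-\sigma^2u^2/2}\sum_j|A_j|^3\le C\tau|u|^3e^{-\sigma^2u^2/2}.$$
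By Fourier inversion, the tilted density and its first four derivatives at $\mathsf y$ are within $O(\tau)$ of those of the $\mathcal N(\mathsf y,s^2(\theta))$ density. That density is bounded below at $\mathsf y$. Taking logarithms and undoing the tilt gives (21).

Combining (17) and (21), for $|\mathsf y'-\mathsf y|\le R|A_j|$ we obtain
$$\ell'_{I\cup j}(\mathsf y')=\ell_I'(\mathsf y)+O(|A_j|),\qquad\ell^{(p)}_{I\cup j}(\mathsf y')=\ell_I^{(p)}(\mathsf y)+O(\tau|A_j|)\quad(p=2,3).\tag{22}$$

### 6.3 Proof of Proposition 10(i)

Put $z=y-Am-\sigma^2\omega$. By (2), $\|\gamma_{t+1}z-(\omega^{t+1}-\omega^t)\|=O(\beta)$. Lemma 5 then gives $|z|_\infty=O(\beta\sqrt N)$.

Take $I=\emptyset$ and $\mathsf y=y_a$. At $\theta=\omega_a$, the left side of (20) equals $y_a-z_a+O(N^{-1/4})$. So the solution satisfies $|\theta-\omega_a|=O(\beta\sqrt N)$. Since $\sum_j|A_j|^3\le CN^{-1/2}$, we have $s^2=\sigma^2+V_t+O(\beta)$ between $\omega_a$ and the solution.

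The mean value theorem and (21) give
$$\omega_a^+-\omega_a=(\gamma_{t+1}+O(\beta))z_a+o(1).$$
Hence $\|\omega^+-\omega^{t+1}\|+\|h^+-h^{t+1}\|=O(\beta)$.

For the rest of the section, $|I|\le1$ and $|\mathsf y-y_a|\le R\tau$. By (21) and (22),
$$\ell_I''(\mathsf y)=-\gamma_{t+1}+O(\beta),\qquad d(\hat\pi_j,\pi_j)\le C|A_j|\big(|\omega_a^+-\omega_a|+\tau\big)+CN^{-3/4}|r_{aj}|_\infty .\tag{23}$$
Therefore
$$q_{ai}(z)=\gamma^+(m_i-z)+O(\beta+\tau|\omega_a^+-\omega_a|).$$
Summing against $A_{ai}^2$, using (1) and (19), gives $|r_i^+|_\infty=O(\beta)$. Finally $|q_{ai}|_\infty\le C$, so $|r_{ai}^+|_\infty\le CN^{3/4}\tau^2=o(1)$. ∎

### 6.4 Proof of Proposition 10(ii)

Dots denote derivatives along a tangent vector of norm one. Up to additive constants, the log-densities of $\pi_j$ and $\pi_{j\to a}$ vary by
$$u_j(z)=\dot h_jz-\dot\gamma z^2/2+\int_0^z\dot r_j,\qquad u_{aj}(z)=u_j(z)-A_j\dot\omega_az+N^{-3/4}\int_0^z\dot r_{aj}.$$
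The vectors $(|u_j|_\infty)_j$ and $(|u_{aj}|_\infty)_j$ have norm at most $C$, uniformly in $a$. Also $\dot m_j=\operatorname{Cov}_{\pi_j}(u_j,X)$ and $\dot v_j=\kappa_{3,\pi_j}(u_j,X,X)$.

We have the exact formula
$$\dot\ell_I(\mathsf y)=\sum_{j\notin I}\big(\mathbb E_{\hat\pi_j}u_{aj}-\mathbb E_{\pi_{j\to a}}u_{aj}\big).$$
The first two $\mathsf y$-derivatives of its $j$-th term are $\operatorname{Cov}(u_{aj},\mathsf l_1)$ and $\operatorname{Cov}(u_{aj},\mathsf l_2)+\kappa_3(u_{aj},\mathsf l_1,\mathsf l_1)$. By (22), for $p=1,2$,
$$\mathsf l_p=\text{const}-A_jX\ell_I^{(p+1)}(\mathsf y)+O(\tau A_j^2).$$
Put $\Sigma_I=\sum_{j\notin I}A_j\operatorname{Cov}_{\hat\pi_j}(u_{aj},X)$. Summing the errors by (19),
$$\begin{aligned}\dot\ell_I'&=-\ell_I''\Sigma_I+O(\tau),\\ \dot\ell_I''&=-\ell_I'''\Sigma_I+(\ell_I'')^2\sum_{j\notin I}A_j^2\kappa_{3,\hat\pi_j}(u_{aj},X,X)+O(\tau).\end{aligned}\tag{24}$$
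Replace $\hat\pi_j$ by $\pi_j$ using (23), and then expand $u_{aj}$. This gives
$$\Sigma_\emptyset=(A\dot m)_a-(V_t+O(\beta))\dot\omega_a+O(|\omega_a^+-\omega_a|)+O(N^{-1/4}\log N).\tag{25}$$
The same formula holds for $\Sigma_{\{i\}}$, with an additional error $O(|A_i||u_{ai}|_\infty)=O(\log N)$.

*The first block row.* Since $\dot\omega_a^+=-\dot\ell'(y_a)$, equations (23)–(25) give
$$\|\dot\omega^+-\gamma_{t+1}(V_t\dot\omega-A\dot m)\|\le C(\beta+\|\omega^{t+1}-\omega^t\|).$$
The remaining terms of $\dot\omega^+$ in (4) sum to $\gamma_{t+1}(\omega^t-\omega^{t+1})\dot V$, which is within the same error. We also have exactly
$$\dot\gamma^+=-(\gamma^+)^2\langle\mathbf 1,\dot v\rangle,\qquad\dot h^+=A^{\mathsf T}\dot\omega^++\gamma^+\dot m+m\dot\gamma^+ .$$
When $\dot r=0$, we have $\dot m=v\circ\dot h+f_\gamma\dot\gamma+O(\beta)$ and $\langle\mathbf 1,\dot v\rangle=\dot V+O(\beta)$, in the notation of (4). The $\dot r_j$ contribute bounded linear terms to $\dot m$ and $\dot v$, and these define $\mathsf Z$. This proves the claim for the first block row, with $\Delta=v-v^t$.

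*The second block row.* Define
$$\eta_a=\beta+N^{-1/4}+\tau\log N\big(1+|(A\dot m)_a|+|\dot\omega_a|+|\omega_a^+-\omega_a|\big)+\Big|\sum_j(A_{aj}^2-N^{-1})\dot v_j\Big| .$$
By (1) and (19), $\|\eta\|=O(\beta)$ and $|\eta|_\infty\le C\log^2N$.

Each of $d(\hat\pi_j,\pi_j)$, $|u_{aj}-u_j|_\infty$ and $\tau|\Sigma_I|$ is $O(\eta_a)$. So (24) gives
$$-\dot\ell_i''(\mathsf y)=\dot\gamma^++O(\eta_a),\qquad\tau|\dot\ell_i'(\mathsf y)|=O(\eta_a).$$
By the second estimate, the log-density of the law $\hat\pi_i$ in (18) varies by $u_i+O(\eta_a)$, up to a constant. Differentiating (18) therefore gives
$$\dot q_{ai}(z)=\dot\gamma^+(m_i-z)+\gamma^+\dot m_i+O\big((1+|u_i|_\infty)\eta_a\big).$$
Sum against $A_{ai}^2$, using (1) and (19). The main terms cancel in $\dot r_i^+$, and we obtain
$$|\dot r_i^+|_\infty\le C\beta(1+|u_i|_\infty),\qquad|\dot r_{ai}^+|_\infty\le CN^{-1/4}\log^4N\,(1+|u_i|_\infty).$$
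Thus the second block row has norm $O(\beta)$. ∎

## 7. Proofs of the theorems

**Theorem 1(a).** Use Section 5 with the constant $C_0$ of Proposition 10. For a large integer $j$, put $k=j^2-j_0^2-L$. Let $\mathcal B$ be the closed ball of radius $\beta_j=c\,e^{-j^{3/2}}$ around $(\xi^k,0)$, where $c>0$ is a small constant.

By Proposition 10(i), whp $\mathcal F^n(\mathcal B)$ lies within $C^n\beta_j+o(1)$ of $(\xi^{k+n},0)$ for $n\le L$. By Proposition 10(ii) and (3), the derivatives of $\mathcal F$ at these points are $\varepsilon_j$-admissible, provided $c$ is small and $j$ is large. Proposition 9 and Lemma 8 show that $\mathcal F^L$ is $\rho^L$-Lipschitz on $\mathcal B$.

By (3) and Proposition 10(i), both $\mathcal F$ and $\mathcal F^L$ move the centre of $\mathcal B$ by at most $C\rho_1^k$. Since $k\sim j^2$,
$$\rho_1^k/\beta_j\to0\qquad(j\to\infty).$$
Fix $j$ large, independently of $N$. Then $\mathcal F^L$ maps $\mathcal B$ into itself. It has a unique fixed point $\Xi^\infty$ there, within $2C\rho_1^k$ of the centre.

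Since $\mathcal F$ is $C$-Lipschitz on $\mathcal B$, the point $\mathcal F(\Xi^\infty)$ also lies in $\mathcal B$. It is fixed by $\mathcal F^L$, so it equals $\Xi^\infty$.

Starting from $\Xi^0=0$, Proposition 10(i) gives
$$\|\Xi^t-(\xi^t,0)\|=o(1)\quad\text{for each fixed }t.\tag{26}$$
So $\Xi^k\in\mathcal B$ whp, and $\|\Xi^t-\Xi^\infty\|\le C\rho^t$ for all $t$. Only a fixed number of whp events has been used. The definition of the norm and the tilting bound give (a).

**Theorem 1(b).** For each fixed $t$, the claim follows from (26) and state evolution. By (a), whp $\sup_{t\ge s}\|\hat x^t-\hat x^s\|\le C\rho^s$. Also $\mathbb E_\gamma\varphi(X,f)$ is continuous in $\gamma$. Let $N\to\infty$ and then $s\to\infty$.

**Theorem 1(c).** Let $x'$ be a sample from the posterior. We use the overlap theorem of Barbier, Krzakala, Macris, Miolane and Zdeborová [14], which allows independent standardized matrix entries with bounded third moments. For the additive Gaussian channel it states that, if $\Psi$ has a unique global minimizer $\bar\gamma$, then
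$$K^{-1}|x^{\mathsf T}x'|\to\mathbb EX^2-\mathrm{mmse}(\bar\gamma)\quad\text{in probability}.$$
Put $\bar x=\mathbb E[x\mid y,A]$. Since $\mathbb E|\bar x|_2^2=\mathbb E\,x^{\mathsf T}x'$, the hypothesis of (c) gives
$$\liminf K^{-1}\mathbb E|x-\bar x|_2^2\ge\mathrm{mmse}(\gamma_*).\tag{27}$$

The normalization in [14] is by $\sqrt K$, which amounts to changing the noise level by a factor $1+o(1)$. This does not affect (27). The Bayes risk is monotone in the noise, so we can apply the theorem along $\sigma'\uparrow\sigma$. Because $\min\Psi$ is concave in $\sigma'^2$, the minimizer is unique for all but countably many $\sigma'$, and it tends to $\gamma_*$.

By (b) and boundedness, $K^{-1}\mathbb E|x-\hat x^\infty|_2^2\to\mathrm{mmse}(\gamma_*)$. Since $\hat x^\infty$ is a function of $(y,A)$,
$$\mathbb E|\hat x^\infty-\bar x|_2^2=\mathbb E|x-\hat x^\infty|_2^2-\mathbb E|x-\bar x|_2^2=o(K).\qquad∎$$

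**Theorem 3.** Sections 2–5 apply to both versions of AMP. For Bayes AMP, $\mu$ does not appear in (8), so Proposition 6 holds with $\rho_0=\sqrt\lambda$. Repeat the proof of Theorem 1 with $F$ in place of $\mathcal F$, using (3) and (5) in place of Proposition 10. ∎

## References

1. A. Montanari, B. Prabhakar, D. Tse. Belief propagation based multi-user detection. arXiv:cs/0510044, 2005.
2. D. Bickson, D. Dolev, O. Shental, P. Siegel, J. Wolf. Gaussian belief propagation based multiuser detection. arXiv:0810.1729.
3. L. Liu, C. Yuen, Y. L. Guan, Y. Li, Y. Su. Convergence analysis and assurance for Gaussian message passing iterative detector in massive MU-MIMO systems. arXiv:1606.06408.
4. A. Montanari, D. Tse. Analysis of belief propagation for non-linear problems: the example of CDMA (or: how to prove Tanaka's formula). IEEE Information Theory Workshop, 2006.
5. G. Genovese, A. Piana. Derivation of the AMP equations from belief propagation for the $\ell_2$ minimisation problem. arXiv:2602.15191, 2026.
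6. Y. Kabashima. A CDMA multiuser detection algorithm on the basis of belief propagation. *J. Phys. A* 36, 2003.
7. E. Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington–Kirkpatrick model. *Comm. Math. Phys.* 325, 2014.
8. M. Bayati, A. Montanari. The dynamics of message passing on dense graphs, with applications to compressed sensing. *IEEE Trans. Inf. Theory* 57, 2011.
9. W.-K. Chen, W.-K. Lam. Universality of approximate message passing algorithms. *Electron. J. Probab.* 26, 2021.
10. T. Wang, X. Zhong, Z. Fan. Universality of approximate message passing algorithms and tensor networks. *Ann. Appl. Probab.* 34, 2024.
11. G. Li, Y. Wei. A non-asymptotic distributional theory of approximate message passing for sparse and robust regression. Preprint, 2024.
12. T. Tanaka. A statistical-mechanics approach to large-system analysis of CDMA multiuser detectors. *IEEE Trans. Inf. Theory* 48, 2002.
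13. G. Reeves, H. Pfister. The replica-symmetric prediction for random linear estimation with Gaussian matrices is exact. *IEEE Trans. Inf. Theory* 65, 2019.
14. J. Barbier, F. Krzakala, N. Macris, L. Miolane, L. Zdeborová. Optimal errors and phase transitions in high-dimensional generalized linear models. *PNAS* 116, 2019; arXiv:1708.03395.
15. M. Celentano, Z. Fan, L. Lin, S. Mei. Mean-field variational inference with the TAP free energy: geometric and statistical properties in linear models. arXiv:2311.08442.
16. M. Celentano, Z. Fan, S. Mei. Local convexity of the TAP free energy and AMP convergence for $\mathbb Z_2$-synchronization. *Ann. Statist.* 51, 2023.
17. F. Caltagirone, F. Krzakala, L. Zdeborová. On convergence of approximate message passing. arXiv:1401.6384.
18. M. Celentano. Sudakov–Fernique post-AMP, and a new proof of the local convexity of the TAP free energy. *Ann. Probab.* 52, 2024.
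19. A. Bandeira, M. Boedihardjo, R. van Handel. Matrix concentration inequalities and free probability. *Invent. Math.* 234, 2023; arXiv:2108.06312.
20. U. Haagerup, S. Thorbjørnsen. A new application of random matrices: $\mathrm{Ext}(C^*_{\rm red}(F_2))$ is not a group. *Ann. of Math.* 162, 2005.
21. T. Brailovskaya, R. van Handel. Universality and sharp matrix concentration inequalities. *Geom. Funct. Anal.* 34, 2024.
22. Z. Bao, Q. Han, X. Xu. A leave-one-out approach to approximate message passing. Preprint, 2023.
23. D. Guo, Y. Wu, S. Shamai, S. Verdú. Estimation in Gaussian noise: properties of the minimum mean-square error. *IEEE Trans. Inf. Theory* 57, 2011.
24. R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.
25. R. Latała. Some estimates of norms of random matrices. *Proc. Amer. Math. Soc.* 133, 2005.
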